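\documentclass[11pt,a4paper]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\ma}{\mathcal}
\newcommand{\s}{\subseteq}
\newcommand{\ep}{\epsilon}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Reed--Solomon codes are asymptotically optimal among\\ frameproof codes from algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cover-free families are the set systems underlying frameproof codes. For fixed $K$ and large $c$, the least number of points of a $c$-cover-free family with $c^K$ blocks is only known to lie between $\Omega(Kc^2)$ and $(1+o(1))(K-1)^2c^2$. The upper bound was obtained from Reed--Solomon codes by Kautz and Singleton in 1964. For every $K\ge4$, we prove a matching lower bound, including the leading constant, for all algebraic families of curves of bounded complexity over finite fields of large characteristic. The curves may be reducible and the family may be nonlinear. In particular, a code of this kind with $q^K$ codewords is at most $(1+o(1))\frac{q}{K-1}$-frameproof, whatever its length. The problem for arbitrary families remains open.
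\end{abstract}

\section{Introduction}

\noindent A code $\ma C\s[q]^l$ is {\it $c$-frameproof} if, for every codeword $x$ and every set of at most $c$ other codewords, there is a position in which $x$ differs from all of them. Boneh and Shaw \cite{BS} introduced these codes to prevent a coalition of $c$ users from forging the fingerprint of another user. Write $M_{c,l}(q)$ for the maximum size of such a code.

When $c$ and $l$ are fixed and $q\to\infty$, this function is well understood. Blackburn \cite{Bla} proved an upper bound of order $q^{\lceil l/c\rceil}$, and Liu, Ma and Shangguan \cite{LMS} showed that its leading constant is correct. The constant involves the Erd\H{o}s matching problem, which has now been solved for all sufficiently large ground sets \cite{EMC}. The construction in \cite{LMS} is probabilistic. Its authors note that the earlier optimal constructions are algebraic, and ask for explicit ones in general.

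Much less is known when the coalition size is comparable to the alphabet size. This range is best described by set systems. A family of sets, called {\it blocks}, is {\it $c$-cover-free} if no block is contained in the union of at most $c$ others \cite{KS,EFF}. A code of length $l$ is $c$-frameproof exactly when the graphs of its codewords form a $c$-cover-free family on $lq$ points. In the other direction, the incidence vectors of a $c$-cover-free family form a binary $c$-frameproof code. For the number $v$ of points needed to have $M$ blocks, the following is known:

\begin{itemize}
\item if $M>v$, then $v\ge(c+1)^2$; see \cite{HL} for the asymptotic version and \cite{HZ} for the exact one;
\item if $M\ge c^3$, then $v=\Omega(c^2\log M/\log c)$ \cite{DR,Rus,Fur};
\item $v=O(c^2\log M)$ points suffice, by the probabilistic method \cite{DR,EFF};
\item $q^2$ points suffice for $q^K$ blocks whenever $q>(K-1)c$ is a prime power: take the graphs of the polynomials of degree less than $K$ over $\Fq$ \cite{KS}.
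\end{itemize}

Suppose that $M=c^K$, where $K$ is fixed and $c\to\infty$. Then the probabilistic bound loses a factor $\log c$, and the best upper bound is $(1+o(1))(K-1)^2c^2$, from the construction of Kautz and Singleton. The lower bound is only $\Omega(Kc^2)$.

\begin{question}\label{que:main}
As a function of $K$, does the optimal value of $v/c^2$ grow linearly or quadratically? In particular, can the construction of Kautz and Singleton be improved?
\end{question}

There is a natural algebraic plan for an improvement. Evaluate a $K$-dimensional family of functions on a union of $\kappa$ curves, so that the length is about $\kappa q$. Two codewords agree in about $\kappa$ positions on average, and the Singleton bound forces some pair to agree in $K-1$ positions. If the curves could be fitted together so that every agreement is $O(K+\kappa)$, then $\kappa=K$ would give $v=O(Kc^2)$. Behavior of this kind does occur for $K=3$ in characteristic two. Denniston's arcs \cite{Den} contain $\kappa=2^s-1$ conics, yet no line meets them in more than $\kappa+1$ rational points.

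We prove that in large characteristic this plan gains nothing, not even a constant factor, and that nonlinear families do no better.

\subsection{Main result}

\noindent A subset of an affine space of dimension at most $m$ is {\it constructible of complexity at most $m$} over a field if it is a Boolean combination of at most $m$ zero sets of polynomials of degree at most $m$ over that field.

\begin{definition}\label{def:family}
A {\it curve family of complexity at most $m$} over $\Fq$ is given by constructible sets $P,B$ of complexity at most $m$ and polynomials $f_1,\ldots,f_m$ of degree at most $m$, all over $\Fq$, such that
$$C_y=\{p\in P: f_1(p,y)=\cdots=f_m(p,y)=0\}$$
has dimension at most one for every $y\in B$. Its points are the elements of $P(\Fq)$, and its blocks are the distinct sets $A_y=C_y(\Fq)$, $y\in B(\Fq)$. We require that each block arises from at most $m$ parameters $y$.
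\end{definition}

Nothing is assumed about linearity, smoothness or irreducibility, and $m$ may be arbitrarily large in terms of $K$. Since a block may have several parameters, conditions such as ``the first coordinate of $y$ is a square'' are allowed. The family of Kautz and Singleton is a curve family of complexity at most $K$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all integers $K\ge4$, $m\ge1$ and every real $\ep>0$, there is a $c_0$ with the following property. Let $c>c_0$ and let $\Fq$ have characteristic greater than $c_0$. If a curve family of complexity at most $m$ over $\Fq$ is $c$-cover-free and has at least $c^{K-1+\ep}$ blocks, then its number of points satisfies
$$v\ge(1-\ep)(K-1)^2c^2.$$
\end{theorem}

Taking for $q$ the least prime above $(K-1)c$ in the construction of Kautz and Singleton shows that the constant $(K-1)^2$ is best possible. Thus Theorem~\ref{thm:main} answers Question~\ref{que:main} for curve families in large characteristic. It does not answer the question for arbitrary families.

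For codes the conclusion can be stated in terms of the alphabet alone. By a {\it curve code of complexity at most $m$} we mean a code
$$\ma C=\{(f(u,y))_{u\in X(\Fq)}:y\in B(\Fq)\},$$
where $X,B$ are constructible of complexity at most $m$, $\dim X\le1$, $f$ is a polynomial of degree at most $m$, and each codeword arises from at most $m$ parameters. Its length can be any fixed multiple of $q$ if $m$ is large enough.

\begin{theorem}\label{thm:codes}
Fix integers $K\ge4$, $m\ge1$ and a real $\ep>0$, and let $\Fq$ have sufficiently large characteristic. Let $\ma C\s\Fq^l$ be a curve code of complexity at most $m$ with $|\ma C|\ge q^{K-1+\ep}$. Then
\begin{itemize}
\item[(i)] $\ma C$ is not $c$-frameproof for any $c\ge(1+\ep)\frac{q}{K-1}$;
\item[(ii)] two distinct codewords of $\ma C$ agree in at least $(1-\ep)(K-1)\frac lq$ positions.
\end{itemize}
\end{theorem}

The exponent $\lceil l/c\rceil$ in Blackburn's bound leaves room for $q^K$ codewords as long as $c<l/(K-1)$. By (i), a curve code cannot use this room once $l$ exceeds $q$. In (ii), the Singleton bound would give $K-1$ agreements and averaging would give about $l/q$. For curve codes these two bounds multiply.

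The difficulty is that a block can have many irreducible components, while $K$ parameters let us prescribe only $K-1$ common points in total. We need $K-1$ common points on every component at once, spread evenly enough to build a covering. For linear families, the source of these extra points is the monodromy of hyperplane sections. This is classical for an irreducible curve \cite[Chapter III]{ACGH}, and Entin \cite{Ent} studied reducible curves and the resulting statistics over finite fields. In particular, (ii) for linear codes is essentially a consequence of that circle of results. Our main step, Lemma~\ref{lem:split}, transfers this information from the tangent space at one parameter to the nonlinear family, and keeps control of each point of the block. The covering then comes from the Frankl--R\"odl--Pippenger theorem, the same tool that is used in \cite{LMS} to construct codes.

\subsection{Outline of the paper}

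\noindent Section~\ref{sec:pre} collects our tools and states Lemma~\ref{lem:split}. Theorems~\ref{thm:main} and~\ref{thm:codes} are deduced from it in Sections~\ref{sec:main} and~\ref{sec:codes}. The lemma itself is proved in Section~\ref{sec:lem}, and Section~\ref{sec:con} discusses what is left open.

\section{Preliminaries}\label{sec:pre}

\subsection{Varieties over finite fields}\label{subsec:var}

\noindent We use the Lang--Weil estimates \cite{LW}. A constructible set of dimension $e$ and bounded complexity over $\Fq$ has $O(q^e)$ rational points. If it is a geometrically irreducible variety, then it has $q^e+O(q^{e-1/2})$ rational points.

To keep all complexities bounded, we use ultraproducts in the standard way; see \cite{Ax,FJ}. Consider finite fields $\mathbb F_{q_n}$ whose characteristics tend to infinity. Fix a nonprincipal ultrafilter on the indices, and let $F$ be the ultraproduct, a field of characteristic zero. The words ``almost all $n$'' and the asymptotic notation refer to this ultrafilter, and we write $q$ for $q_n$.

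A variety or morphism over $F$ is given by finitely many coefficients. It therefore specializes to one over $\Fq$, of bounded complexity. Inclusions, dimensions and geometric irreducibility, also for all fibers of a morphism, are first-order conditions on these coefficients. So they hold over $\Fq$ for almost all $n$ if they hold over $F$. Conversely, a sequence of objects of bounded complexity defines an object over $F$. We use the same letter for an object and its specializations.

The {\it locus} of a point over a subfield $F_0\s F$ is the smallest closed set defined over $F_0$ that contains it. A point of an irreducible variety $V$ is {\it generic over $F_0$} if it lies in no proper closed subset of $V$ defined over $F_0$.

\begin{lemma}\label{lem:basic}~
\begin{itemize}
\item[(i)] Let $V$ be a geometrically irreducible variety of positive dimension, defined over a countable field $F_0\s F$. Let $D_n\s V(\Fq)$ be sets of size $o(q^{\dim V})$. Then there is a point $x=(x_n)\in V(F)$, generic over $F_0$, with $x_n\notin D_n$ for almost all $n$. In particular, $V(F)$ is infinite.
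\item[(ii)] If $F_0$ is algebraically closed in $F$, then the locus over $F_0$ of any point with coordinates in $F$ is geometrically irreducible.
\item[(iii)] Every constructible set $V$ over $F$ contains finitely many geometrically irreducible varieties over $F$ which together contain $V(F)$, and hence contain $V(\Fq)$ for almost all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lang--Weil, we can avoid $D_n$ together with any finite number of proper closed subsets. Only countably many are defined over $F_0$, so (i) follows from the countable saturation of ultraproducts. Part (ii) holds because $F/F_0$ is a regular extension. For (iii), the irreducible components of the closure of $V(F)$ have dense sets of $F$-points, so they are geometrically irreducible. The set $V$ contains a dense open subset of each. Remove these subsets and use induction on the dimension.
\end{proof}

\subsection{Hypergraph coverings}

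\noindent We need Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem. We state it for a fractional cover in which every set has weight $1/D$.

\begin{theorem}[see \cite{Kahn,KK}]\label{thm:kahn}
For every integer $a$ and real $\eta>0$ there is a $\delta>0$ such that the following holds. Let $(e_\rho)_{\rho\in\ma R}$ be a finite family, with repetitions allowed, of subsets of size at most $a$ of a finite set $\ma V$. Suppose that every element of $\ma V$ lies in at least $D>0$ of the sets, and that any two distinct elements lie together in at most $\delta D$ of them. Then $\ma V$ is the union of at most $(1+\eta)|\ma R|/D$ of the sets.
\end{theorem}

\subsection{Splitting families of hypersurfaces}

\noindent Fix a block $A_x$. For a typical $p\in A_x$, the parameters of the blocks containing $p$ form a hypersurface through $x$. To cover $A_x$ we must meet all these hypersurfaces with few other parameters. The next definition describes the hypersurfaces that come from one component of the block.

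\begin{definition}\label{def:span}
Let $B$ be a smooth geometrically irreducible variety over $F$, and let $x\in B(F)$. A {\it spanning family at $x$} consists of a smooth geometrically irreducible curve $X$ and an irreducible closed hypersurface $\ma H\s X\times B$, both over $F$, such that
\begin{enumerate}
\item $\ma H$ contains $X\times\{x\}$, and the projection $\ma H\to X$ is smooth along this curve;
\item the tangent hyperplanes $T_x\ma H_p\s T_xB$ of the fibers $\ma H_p$, $p\in X$, have intersection $\{0\}$.
\end{enumerate}
\end{definition}

Our main lemma gives one irreducible cover of $B$ on which the members of any finite number of spanning families all split into many pieces.

\begin{lemma}\label{lem:split}
Suppose that $b=\dim B\ge4$. Let $(X_i,\ma H_i)$, $1\le i\le h$, be spanning families at $x$, and let $B'\s B$ be a dense open subset over $F$. There are a geometrically irreducible variety $R$ over $F$ and an \'etale morphism $\pi:R\to B'$ such that, after finitely many points are removed from each $X_i$, the following hold for every $i$.
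\begin{itemize}
\item[(i)] The projection $R\times_B\ma H_i\to R$ has finite fibers.
\item[(ii)] Every fiber $\ma H_{i,p}$ is geometrically irreducible of dimension $b-1$.
\item[(iii)] The variety $R\times_B\ma H_i$ contains $b-1$ pairwise disjoint subvarieties over $F$, each of which has a geometrically irreducible fiber of dimension $b-1$ over every $p\in X_i$.
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{sec:lem}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent Both theorems will follow from one covering statement. A point is {\it private} if it lies in exactly one block.

\begin{proposition}\label{pro:cover}
Consider a sequence of curve families of complexity at most $m$, over fields whose characteristics tend to infinity. Suppose that they have $v$ points and $M$ blocks, where $M\to\infty$, $v=o(M)$ and $v=O(q^2)$. Then $M=\Theta(q^b)$ for an integer $b\ge1$, and one of the following holds for almost all $n$.
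\begin{itemize}
\item[(a)] Some block is covered by $O(1)$ other blocks.
\item[(b)] We have $v\ge(1-o(1))q^2$. Moreover, if $b\ge4$, then some block is covered by at most $(1+o(1))\frac q{b-1}$ other blocks.
\end{itemize}
\end{proposition}

\begin{proof}
View $P,B,f_1,\ldots,f_m$ as objects over $F$. Apply Lemma~\ref{lem:basic}(iii) to $B$, and let $B_0$ be a piece of the largest dimension $b$. Since $M\le|B(\Fq)|\le mM$, we have $M=\Theta(q^b)$ and $b\ge1$. After shrinking $B_0$, we may assume that it is smooth. Choose a countable field $F_0$, algebraically closed in $F$, over which $P,B_0,f_1,\ldots,f_m$ are defined.

At most $mv=o(q^b)$ parameters give a block with a private point. By Lemma~\ref{lem:basic}(i), there is an $x\in B_0(F)$, generic over $F_0$, such that $A_x$ has no private point for almost all $n$. This is the block we will cover. Let $\Sigma\s B_0(F)$ consist of the at most $m$ parameters $y$ with $A_y=A_x$ for almost all $n$.

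By Lemma~\ref{lem:basic}(iii), all but $O(1)$ points of $A_x$ lie on finitely many geometrically irreducible curves $X\s C_x$ over $F$. Call such a curve {\it shared} if $X\s C_y$ for some $y\in B_0(F)\setminus\Sigma$. A shared curve can be covered by one other block, and so can any single point of $A_x$. If all the curves are shared, then (a) holds. Otherwise, let $X_1,\ldots,X_h$ be those that are not shared. Removing finitely many points from them costs only $O(1)$ further blocks.

\begin{claim}\label{cla:span}
We have $v\ge(1-o(1))q^2$. After finitely many points are removed, each $X_i$ carries a spanning family $\ma H_i\s X_i\times B_0$ at $x$ on which $f_1,\ldots,f_m$ vanish.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cla:span}]
Write $X=X_i$, and fix an integer $t>m\deg X$. Take a countable field containing $F_0(x)$ over which $X$ is defined. Choose $p_1,\ldots,p_t\in X(F)$, each generic over this field and the preceding points. Since these points lie on $C_x$, the tuple $\xi=(p_1,\ldots,p_t,x)$ has transcendence degree $b+t$ over $F_0$.

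We first show that
\begin{equation}\label{eq:alg}
x\text{ is algebraic over }F_0(p_1,\ldots,p_t).
\end{equation}
Let $F_1$ be the algebraic closure in $F$ of the field on the right. If \eqref{eq:alg} fails, then the locus of $x$ in $B_0$ over $F_1$ has positive dimension, and it is geometrically irreducible by Lemma~\ref{lem:basic}(ii). Hence it contains a point $y\in B_0(F)\setminus\Sigma$. Each polynomial $f_j(\cdot,y)$ vanishes at $p_1,\ldots,p_t$, so it vanishes on $X$ by B\'ezout's theorem. This makes $X$ shared, a contradiction.

The points $(p_1,x),\ldots,(p_t,x)$ have the same locus $J$ over $F_0$, because a polynomial over $F_0$ vanishes at one of them exactly when it vanishes on $X\times\{x\}$. Let $Q$ be the locus of $p_1$ over $F_0$, and regard $J$ as a closed subset of $Q\times B_0$. Both $J$ and $Q$ are geometrically irreducible. Also $\dim J=b+1$, $\dim Q\ge1$, and all the $f_j$ vanish on $J$.

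The set $P$ contains a generic point of $Q$, and hence a dense open subset of $Q$. Thus $v\ge(1-o(1))q^{\dim Q}$, which forces $\dim Q\le2$. If $\dim Q=1$, then $J=Q\times B_0$ and $X$ is shared. So $\dim Q=2$, and the first assertion follows.

In characteristic zero, the dominant projections $J\to Q$ and $J\to B_0$ are smooth at generic points, in particular at every $(p_r,x)$. By base change, $J\times_QX\to X$ is smooth of relative dimension $b-1$ at these points. Remove finitely many points other than $p_1,\ldots,p_t$, so that $X$ is smooth and this projection is smooth along $X\times\{x\}$. Let $\ma H$ be the unique irreducible component of $J\times_QX$ containing $X\times\{x\}$. It is a hypersurface in $X\times B_0$, and the first condition of Definition~\ref{def:span} holds.

For the second condition, consider the $t$-fold fiber product $J\times_{B_0}\cdots\times_{B_0}J$. It is smooth of dimension $b+t$ at $\xi$, so $\xi$ is a generic point of the component containing it. By \eqref{eq:alg} and separability, the projection to $Q^t$ has injective differential at $\xi$. If $w\in\bigcap_rT_x\ma H_{p_r}$, then $(0,\ldots,0,w)$ is a tangent vector in the kernel of this differential. Therefore $w=0$.
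\end{proof}

Now assume that $b\ge4$. Apply Lemma~\ref{lem:split} to $B_0$, with $B'=B_0\setminus\Sigma$, and specialize to $\Fq$. Let $\ma V$ be the set of hypersurfaces $\ma H_{i,p}\s B_0$ with $1\le i\le h$ and $p\in X_i(\Fq)$. A hypersurface that arises from several pairs $(i,p)$ is counted once. For $\rho\in R(\Fq)$, put
$$e_\rho=\{H\in\ma V:\pi(\rho)\in H\}.$$
There are $(1+o(1))q^b$ such sets, counted with repetitions, and their sizes are bounded by Lemma~\ref{lem:split}(i).

By Lemma~\ref{lem:split}(iii), the preimage $\pi^{-1}(H)$ of each $H\in\ma V$ contains $b-1$ disjoint geometrically irreducible varieties of dimension $b-1$, defined over $\Fq$ and of bounded complexity. Hence $H$ lies in at least
$$D=(1-o(1))(b-1)q^{b-1}$$
of the sets $e_\rho$. By Lemma~\ref{lem:split}(ii), two distinct members of $\ma V$ intersect in dimension at most $b-2$. Since $\pi$ has bounded fibers, they lie together in $O(q^{b-2})=o(D)$ of the sets. Theorem~\ref{thm:kahn} now covers $\ma V$ by at most $(1+o(1))\frac q{b-1}$ sets $e_\rho$.

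If $\ma H_{i,p}\in e_\rho$, then all the $f_j$ vanish at $(p,\pi(\rho))$, so $p\in A_{\pi(\rho)}$. Moreover $A_{\pi(\rho)}\ne A_x$, because $\pi(\rho)\notin\Sigma$. These blocks, together with the $O(1)$ blocks used for the shared curves and the remaining points, cover $A_x$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for some $K,m,\ep$, there is a sequence of $c$-cover-free curve families of complexity at most $m$ in which $c$ and the characteristic tend to infinity, and
$$M\ge c^{K-1+\ep},\qquad v<(1-\ep)(K-1)^2c^2.$$
Since $K\ge4$, we have $v=o(M)$. In particular, some block has no private point. It has $O(q)$ points, so it is covered by $O(q)$ other blocks. Hence $c=O(q)$ and $v=O(q^2)$, and Proposition~\ref{pro:cover} applies.

Alternative (a) is impossible as $c\to\infty$. So $v\ge(1-o(1))q^2$, which gives $c=\Omega(q)$. It follows that $M=\Omega(q^{K-1+\ep})$, and thus $b\ge K$. By (b) we get $c\le(1+o(1))\frac q{K-1}$, and therefore
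$$v\ge(1-o(1))q^2\ge(1-o(1))(K-1)^2c^2,$$
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:codes}}\label{sec:codes}

\noindent Suppose that there is a sequence of counterexamples whose characteristics tend to infinity. The graphs of the codewords form a curve family of complexity at most $m+1$, with $P=X\times\mathbb A^1$ and the single equation $z=f(u,y)$ for $(u,z)\in P$. It has $v=lq=O(q^2)$ points and $M\ge q^{K-1+\ep}$ blocks. So Proposition~\ref{pro:cover} applies, with $b\ge K$.

In either alternative, the graph of some codeword $x$ is covered by the graphs of at most $(1+o(1))\frac q{K-1}$ other codewords. This gives (i). One of these codewords agrees with $x$ in at least $(1-o(1))(K-1)\frac lq$ positions, which gives (ii). Both conclusions thus hold for almost all $n$, a contradiction.\qed

\section{Proof of Lemma~\ref{lem:split}}\label{sec:lem}

\noindent We begin with hyperplane sections, over an algebraically closed field of characteristic zero. Let $N\ge2$, and let $Y_1,\ldots,Y_s\s\PP^N$ be distinct irreducible curves, none contained in a hyperplane. Their degrees $n_1,\ldots,n_s$ are then at least $N$. Write $Y=\bigcup_jY_j$, and let $U$ be the open set of hyperplanes that meet $Y$ in $\sum_jn_j$ distinct points. Define $S(Y)$ to be the variety of hyperplanes $H\in U$ together with an ordering
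$$H\cap Y_j=\{z_{j,1},\ldots,z_{j,n_j}\}\qquad\text{for each }j.$$
It is a finite \'etale cover of $U$.

We use two classical facts; see \cite[Chapter III, Section 1]{ACGH} and \cite[Chapter 1]{GKZ}. First, the monodromy group of the points of $H\cap Y_j$ is the full symmetric group $\mathfrak S_{n_j}$. Second, the dual variety $Y_j^*$ is an irreducible hypersurface whose own dual is $Y_j$. A general member of $Y_j^*$ is simply tangent to $Y_j$ at one smooth point and transverse to it elsewhere.

Part (i) of the next lemma is known (see \cite{Ent}), and we include its short proof. Part (ii) is what will make our covering uniform.

\begin{lemma}\label{lem:mono}~
\begin{itemize}
\item[(i)] The variety $S(Y)$ is irreducible.
\item[(ii)] If $N\ge3$, then every map $z_{j,r}:S(Y)\to Y_j$ is dominant and has irreducible general fiber.
\end{itemize}
\end{lemma}

\begin{proof}
We may work over $\mathbb C$. The monodromy group $G\s\prod_j\mathfrak S_{n_j}$ maps onto every factor. By biduality, the hypersurfaces $Y_j^*$ are distinct and none of them is a hyperplane. So a general member of $Y_j^*$ avoids the singular points of $Y$ and is transverse to the other curves. A small loop around $Y_j^*$ at this member gives a transposition in the $j$th factor and the identity in the others. Its conjugates in $G$ generate that factor. Hence $G=\prod_j\mathfrak S_{n_j}$, which is transitive on the orderings. This proves (i).

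Now let $N\ge3$. We first check that no three points of a general hyperplane section of $Y$ are collinear. Fix indices $j_1,j_2,j_3$, not necessarily distinct. Consider the tuples $(z_1,z_2,z_3,H)$ in which the points $z_r\in Y_{j_r}$ are not collinear and lie in the hyperplane $H$. They form a variety of dimension $3+(N-3)=N$. Its projection to the dual space has finite fibers, so it is dominant. Thus any three labels are carried by noncollinear points somewhere on $S(Y)$. By (i) this happens on a dense open subset, and there are only finitely many triples of labels.

Similarly, for any $i,j$, the tuples $(z,z',H)$ with distinct $z\in Y_j\cap H$ and $z'\in Y_i\cap H$ form an irreducible variety dominating the dual space. Consequently, the line through general points $z\in Y_j$ and $z'\in Y_i$ contains no third point of $Y$. It follows that projection from a general $z\in Y_j$ maps $Y_1,\ldots,Y_s$ birationally onto distinct curves in $\PP^{N-1}$, none contained in a hyperplane. Call their union $Y'$.

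The fiber of $z_{j,r}$ over this point $z$ is a finite \'etale cover of the nonempty irreducible variety $\{H\in U:z\in H\}$. For a general such $H$, the projection identifies $(H\cap Y)\setminus\{z\}$ with the corresponding hyperplane section of $Y'$. So the fiber agrees with $S(Y')$ over a dense open subset. As $N-1\ge2$, it is irreducible by (i).
\end{proof}

We pass from hyperplanes to hypersurfaces by means of the valuation given by the order of vanishing at $x$. Recall that, in characteristic zero, a field extension is regular when the smaller field is algebraically closed in the larger one. A dominant morphism of irreducible varieties gives a regular extension of function fields exactly when its general fiber is geometrically irreducible. We also use the correspondence between finite unramified extensions of a complete discretely valued field and finite separable extensions of its residue field \cite[Chapter III, Section 5]{Ser}, and the following observation.

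\begin{lemma}\label{lem:reg}
Let $L$ be a valued field of characteristic zero, and let $L_0$ be a subfield on which the valuation is trivial. If the residue field is regular over $L_0$, then so is $L$.
\end{lemma}

\begin{proof}
The valuation is trivial on the algebraic closure of $L_0$ in $L$. This field therefore embeds over $L_0$ in the residue field, so it equals $L_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Put $N=b-1\ge3$. Let $\PP^N$ be the space of hyperplanes in $T_xB$, and let $E$ be the space of lines in $T_xB$. We regard $E$ both as the dual space of $\PP^N$ and as the exceptional divisor of the blow-up $\widetilde B$ of $B$ at $x$. Define
$$\phi_i:X_i\to\PP^N,\qquad\phi_i(p)=T_x\ma H_{i,p}.$$
By the second condition of Definition~\ref{def:span}, the closure of $\phi_i(X_i)$ is a curve contained in no hyperplane. It is geometrically irreducible and defined over $F$. Let $Y_1,\ldots,Y_s$ be the distinct curves obtained in this way, and put $S=S(Y)$. This variety is defined over $F$. By Lemma~\ref{lem:mono}, the field $F(S)$ is regular over $F$, and it is regular over $F(Y_j)$ under each of the maps $z_{j,r}$.

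\medskip\noindent{\it The valuations.}
Write $k=F(B)$ and $k_i=F(\ma H_i)$. The divisor $E$ defines a discrete valuation $\nu$ on $k$, trivial on $F$, with residue field $F(E)$.

The scheme-theoretic preimage of $x$ in $\ma H_i$ is $X_i\times\{x\}$. So the blow-up of $\ma H_i$ along this curve maps to $\widetilde B$. By the first condition of Definition~\ref{def:span}, this blow-up is smooth along its exceptional divisor
$$Z_i=\{(p,H)\in X_i\times E:\phi_i(p)\in H\},$$
and $E$ pulls back to $Z_i$ with multiplicity one. The variety $Z_i$ is a projective bundle over $X_i$ of total dimension $b-1$. The map $Z_i\to E$ has finite fibers, so it is dominant.

The closure of the image of the blow-up in $\widetilde B$ is irreducible and properly contains $E$. Hence $\ma H_i\to B$ is dominant, and $k_i/k$ is finite because both varieties have dimension $b$. The divisor $Z_i$ defines an unramified extension $\nu_i$ of $\nu$ to $k_i$. Its residue field is $F(Z_i)$, and it is trivial on $F(X_i)$. Let $\widehat k$ and $\widehat k_i$ be the completions at $\nu$ and $\nu_i$.

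\medskip\noindent{\it The cover.}
Let $\widehat L$ be the unramified extension of $\widehat k$ with residue field $F(S)$. Write $k_i=k[T]/(g_i)$ with $g_i$ monic. The coefficients of the monic irreducible factors of $g_1,\ldots,g_h$ over $\widehat L$ are algebraic over $k$, so they generate a finite extension $L\s\widehat L$ of $k$. By Lemma~\ref{lem:reg}, $L$ is regular over $F$.

Fix $i$, and let $Y_j$ be the closure of $\phi_i(X_i)$. At a point of $S\times_EZ_i$, the point $\phi_i(p)$ equals exactly one of $z_{j,1},\ldots,z_{j,n_j}$. This decomposes the fiber product and gives
\begin{equation}\label{eq:res}
F(S)\otimes_{F(E)}F(Z_i)=\prod_{r=1}^{n_j}\Lambda_r,
\qquad\Lambda_r=F(S)\otimes_{F(Y_j)}F(X_i),
\end{equation}
where $\Lambda_r$ is formed using $z_{j,r}$. Since $F(S)$ is regular over $F(Y_j)$, each $\Lambda_r$ is a field, and it is regular over $F(X_i)$.

Both $\widehat L$ and $\widehat k_i$ are unramified over $\widehat k$. By \eqref{eq:res}, the algebra $\widehat L\otimes_{\widehat k}\widehat k_i$ is therefore a product of $n_j$ valued fields $\widehat L_r$, with residue fields $\Lambda_r$. Their valuations extend $\nu_i$, so they are trivial on $F(X_i)$. By Lemma~\ref{lem:reg}, each $\widehat L_r$ is regular over $F(X_i)$.

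As $\widehat k_i$ is a direct factor of $\widehat k\otimes_kk_i$, the fields $\widehat L_r$ are distinct direct factors of $\widehat L\otimes_kk_i$. They correspond to distinct monic irreducible factors $g_{i,r}$ of $g_i$ over $\widehat L$. These polynomials lie in $L[T]$ by the choice of $L$. Hence $L\otimes_kk_i$ has $n_j\ge b-1$ distinct direct factors
$$L_{i,r}=L[T]/(g_{i,r})\s\widehat L_r,$$
each of which is regular over $F(X_i)$. In particular, their common subfield $k_i$ is regular over $F(X_i)$.

\medskip\noindent{\it The three conclusions.}
Shrink $B'$ so that every $\ma H_i\to B$ is finite \'etale over it, and so that $L$ is the function field of a finite \'etale cover $\pi:R\to B'$. Then $R$ is smooth and geometrically irreducible. Each $R\times_B\ma H_i$ is finite \'etale over $R$, which gives (i).

Since $k_i$ is regular over $F(X_i)$, all but finitely many fibers of $\ma H_i\to X_i$ are geometrically irreducible of dimension $b-1$. This gives (ii).

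Finally, $R\times_B\ma H_i$ is smooth, so its irreducible components are disjoint. Their function fields are the direct factors of $L\otimes_kk_i$. At least $b-1$ of these fields are regular over $F(X_i)$. For each corresponding component, all but finitely many fibers over $X_i$ are geometrically irreducible of dimension $b-1$. This gives (iii).
\end{proof}

\section{Concluding remarks}\label{sec:con}

\noindent We have shown that, for $K\ge4$, the construction of Kautz and Singleton is asymptotically optimal among curve families of bounded complexity in large characteristic. Any asymptotic improvement in this range must give up one of these hypotheses.

Each of them is used in the proof. Bounded complexity is needed for the Lang--Weil estimates. Large characteristic is needed for generic smoothness and biduality, and Denniston's arcs show that the sections of different components can be correlated in characteristic two. The restriction to curves enters through Lemma~\ref{lem:mono}. Already for a product of two curves, the corresponding monodromy group need not be a full symmetric group on the common points.

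We regard Theorem~\ref{thm:main} as evidence that the quadratic alternative in Question~\ref{que:main} is the correct one, but we have not improved the lower bound $\Omega(Kc^2)$ for arbitrary families.

\begin{question}
Is there an absolute constant $\gamma>0$ such that, for every $K\ge4$ and all sufficiently large $c$, every $c$-cover-free family with $c^K$ blocks has at least $\gamma K^2c^2$ points? Does this at least hold for algebraic families of bounded complexity in every dimension and every characteristic?
\end{question}

\end{document}
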